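\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cs}{\C^{\times}}
\newcommand{\git}{/\!\!/}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mf{g}}
\newcommand{\s}{\mf{s}}
\newcommand{\z}{\mf{z}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
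\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Local and global symplectic resolutions of character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex reductive group, not necessarily connected, and let $\pi$ be the fundamental group of a closed oriented $2$-orbifold of genus at least two. We determine which points of the $G$-character variety of $\pi$ have an \'etale neighbourhood with a projective symplectic resolution. Every such singularity is a quiver singularity. We then classify the connected components that can be resolved near each of their points: up to a finite \'etale cover, they are products of a torus and varieties from four explicit families. For closed surfaces of any positive genus, and for the above orbifolds when $G$ is connected, these are exactly the components that admit a symplectic resolution. An example shows that this local-to-global principle fails in the remaining case.
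\end{abstract}

\keywords{symplectic resolution, character variety, Fuchsian group, quiver variety}

\maketitle

\section{Introduction}

Goldman \cite{Gol} showed that the moduli space of $G$-local systems on a closed oriented surface is symplectic away from its singularities. One would like to know when it has a symplectic resolution, that is, a resolution on which Goldman's form remains regular and non-degenerate. Bellamy and Schedler \cite{BS} answered this for the component of the trivial local system, with $G$ connected of type $A$. Shu \cite{Shu} treated all components, for connected $G$ in genus at least two and for almost simple $G$ in genus one; see also \cite{HSS,Shu2}, and \cite{BFG,FGZ} for related results in genus one. Schedler and Tirelli \cite{ST} treated most punctured surfaces for $G=GL_n$.

These classifications concern a whole component. This article answers the finer question of which \emph{singular points} can be resolved, and derives the global classification from the answer. For $GL_n$ and closed surfaces the local question reduces to quiver varieties, where it was settled in \cite{BSq}. Here the group has arbitrary type and may be disconnected, and the surface may have cone points.

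We fix some notation. Let
\[
\pi=\Bigl\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_k \ \Big|\ \prod_j[a_j,b_j]\prod_l c_l=1,\ \ c_l^{e_l}=1\Bigr\rangle,\qquad e_l\ge 2 .
\]
\emph{We assume throughout that $g\ge2$ or $(g,k)=(1,0)$.} Let $G$ be a complex linear algebraic group whose identity component $G^\circ$ is reductive, and let $\X=\Hom(\pi,G)\git G$, with its reduced structure. A point of $\X$ is written $[\rho]$, where $\rho$ has closed orbit. Equivalently, the Zariski closure of $\rho(\pi)$ is reductive \cite{Ric}.

Given $\rho$, the group $\pi$ acts on $\g=\Lie G$. Write
\[
\g=\z\oplus\s,\qquad \s=[\g,\g]=\g_1\oplus\dots\oplus\g_t,
\]
where $\z$ is the centre and the $\g_i$ are the minimal $\pi$-stable ideals of $\s$. We call the $\g_i$ \emph{blocks}. A block is \emph{exceptional} if $g=2$, $\g_i\cong\mf{sl}_2$, and every $c_l$ acts trivially on $\g_i$. Let $H$ be the image in $GL(\g)$ of the centralizer $Z_G(\rho)$, and let $W\subset H$ be the finite subgroup that acts trivially on $\s$. Then $H^\circ=H_1\times\dots\times H_t$, where $H_i$ has Lie algebra $\g_i^\pi$ and acts only on $\g_i$.

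The following statement makes the problem meaningful. For connected $G$ and $k=0$, compare \cite{BS,HSS,Shu}.

\begin{prop}\label{p:symp}
Every connected component of $\X$ is irreducible and has symplectic singularities in the sense of \cite{Bea}. If $g\ge2$, then $[\rho]$ is a smooth point if and only if $H=1$.
\end{prop}

Call a point \emph{resolvable} if it has an \'etale neighbourhood with a projective symplectic resolution, and \emph{weakly resolvable} if it has one with a proper symplectic resolution. Say that $H_i$ is \emph{of quiver type}, with dimension vector $(m_1,\dots,m_p)$, if there is an isomorphism
\[
H_i\cong (GL_{m_1}\times\dots\times GL_{m_p})/\Cs\subset PGL_N,\qquad N=\textstyle\sum_j m_j,
\]
under which the set of non-zero weights of $H_i$ on $\g_i$ is the set of roots of $PGL_N$. The trivial group is of quiver type, with dimension vector $(1)$. Our first main result is the local classification.

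\begin{thm}\label{t:local}
Let $g\ge2$. The point $[\rho]\in\X$ is resolvable if and only if the following hold.
\begin{enumerate}
\item[(L1)] $H=W\times H^\circ$.
\item[(L2)] Each $H_i$ is of quiver type, and $\gcd(m_1,\dots,m_p)=1$ unless $\g_i$ is exceptional.
\item[(L3)] $W$ is a product of Weyl groups of types $A$ and $B$, and $H^1(\pi,\z)$ is the sum of two copies of its reflection representation and a trivial representation.
\end{enumerate}
If $[\rho]$ is only weakly resolvable, then \textup{(L1)} and \textup{(L2)} still hold, and $W$ is generated by elements whose fixed space in $H^1(\pi,\z)$ has codimension two.
\end{thm}

For $g\ge3$, either condition on $W$ forces $W=1$. The simpler criterion in genus one is Proposition~\ref{p:genusone}.

\begin{cor}\label{c:quiver}
Let $g\ge2$. Up to smooth factors, the singularity of $\X$ at a resolvable point is that of a Nakajima quiver variety. If $\g$ is simple, then at such a point $H$ has rank at most two in types $D_n$ and $E_6$, and at most one in types $B_n$, $C_n$ and $E_7$. In types $G_2$, $F_4$ and $E_8$ no singular point is resolvable.
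\end{cor}

\subsection{Construction of symplectic resolutions}\label{ss:list}

Write $\Y(SL_n,g)$ for the $SL_n$-character variety of a closed surface of genus $g$. A \emph{datum} $\mathbf d$ consists of integers $g',n\ge2$, an $n$-th root of unity $\zeta$, and finitely many conjugacy classes $\mc C_l\subset SL_n$ of elements of finite order. Put
\[
\M(\mathbf d)=\Bigl\{(A_j,B_j,C_l)\in SL_n^{2g'}\times\prod_l\mc C_l\ \Big|\ \prod_j[A_j,B_j]\prod_lC_l=\zeta I\Bigr\}\git SL_n .
\]
As in \cite{ST}, the datum is \emph{divisible} if there are a divisor $m\ge2$ of $n$ and classes $\mc C'_l\subset GL_{n/m}$ such that $\mc C_l=(\mc C'_l)^{\oplus m}$ and $\prod_l\det\mc C_l'=\zeta^{n/m}$. The following varieties have projective symplectic resolutions.
\begin{enumerate}
\item[(I)] $\Y(SL_n,1)$. It is resolved by the fibre of $\Hilb^n((\Cs)^2)\to(\Cs)^2$ over the identity \cite{BS}.
\item[(II)] The symmetric power $S^n\Y(SL_2,1)$. It is resolved by the Hilbert scheme of $n$ points on the minimal resolution of the surface $\Y(SL_2,1)=(\Cs)^2/\Z_2$.
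\item[(III)] $\Y(SL_2,2)$. It is resolved by blowing up the reduced singular locus \cite{LS,BS}.
\item[(IV)] $\M(\mathbf d)$ with $\mathbf d$ indivisible. It is resolved by a generic stability condition; see \cite{ST} and Section~\ref{ss:linear}. It is smooth if there are no classes $\mc C_l$.
\end{enumerate}

\subsection{Classification of symplectic resolutions}

Let $X$ be a connected component of $\X$. In Sections~\ref{ss:genusone} and~\ref{ss:reduction} we construct a presentation
\begin{equation}\label{e:pres}
X=(P\times M)/\Gamma,
\end{equation}
where $P$ is a torus and $\Gamma$ is a finite group acting diagonally and faithfully. If $g=1$, then $M$ is a point. If $g\ge2$, then $M=M_1\times\dots\times M_t$ has one factor for each block.

Suppose $g\ge2$. Let $\mf d$ be a simple ideal of a block $\g_i$, and let $\pi_i\subset\pi$ be its stabilizer. This is again an orbifold group of genus at least two. Call the block \emph{linear} if $\mf d\cong\mf{sl}_n$ and $\pi_i$ acts on $\mf d$ through $PGL_n$. In that case, lifting the generators of $\pi_i$ to $SL_n$ gives a datum $\mathbf d$, and $M_i=\M(\mathbf d)$. Call the block \emph{indivisible} if it is linear and $\mathbf d$ is indivisible.

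\begin{thm}\label{t:global}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every point of $X$ is weakly resolvable.
\item[(b)] Some finite \'etale cover of $X$ has a projective symplectic resolution.
\item[(c)] Some finite \'etale cover of $X$ is a product of a torus and varieties of types \textup{(I)--(IV)}.
\item[(d)] The stabilizer in $\Gamma$ of each point of $P\times M$ is generated by elements that act trivially on $M$ and have fixed locus of codimension two in $P$. Moreover, if $g\ge2$, every block is indivisible or exceptional.
\end{enumerate}
If $k=0$, or if $G$ is connected, these conditions are also equivalent to:
\begin{enumerate}
\item[(e)] $X$ has a projective symplectic resolution.
\end{enumerate}
\end{thm}

In particular, for a closed surface and any reductive group, a component has a projective symplectic resolution as soon as it has proper ones locally. For connected groups the criterion takes the following form.

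\begin{cor}\label{c:connected}
Let $G$ be connected and $g\ge2$. Then $X$ has a symplectic resolution if and only if $[G,G]$ is a product of special linear groups and every block is indivisible or exceptional.
\end{cor}

When $k=0$ this is the condition of \cite{BS,Shu}: either $G$ is a torus, or $g=2$ and $[G,G]\cong SL_2^m$. For $G=GL_n$ it agrees with \cite{ST}. The genus one part of the classification in \cite{BS} is recovered in Remark~\ref{r:genusone}. Disconnected groups give further cases, such as all the varieties (II) in genus two (Example~\ref{x:wreath}). If $G$ is disconnected and $k>0$, then (a) need not imply (e) (Example~\ref{x:fail}), and our global classification is then only up to \'etale covers.

We do not treat $g=0$, or $g=1$ with $k>0$, and the answer there is different. For instance, when $g=k=1$ the components for $PGL_2$ include surfaces with only Du Val singularities, and in genus zero there are two-dimensional $G_2$-character varieties \cite{BP}.

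\subsection*{Conventions}
Varieties are reduced, separated and of finite type over $\C$. A resolution of a symplectic singularity is symplectic if and only if it is crepant, so the choice of form plays no role. Two pointed varieties are \emph{equivalent} if they have a common \'etale neighbourhood. By Artin approximation, this holds if their completed local rings are isomorphic. A \emph{cone} is an affine variety with a $\Cs$-action contracting it to a point, its \emph{vertex}.

\section{The local classification}

In this section we prove Proposition~\ref{p:symp} and Theorem~\ref{t:local}. We first establish two obstructions to the existence of a resolution. We then show that one of them applies near $[\rho]$ whenever (L1) or (L2) fails.

\subsection{Obstructions}

\begin{lem}\label{l:basic}
The following hold for varieties with symplectic singularities.
\begin{enumerate}
\item[(i)] If the vertex of a cone is (weakly) resolvable, then so is every point of the cone.
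\item[(ii)] A point $(y_1,y_2)\in Y_1\times Y_2$ is (weakly) resolvable if and only if $y_1$ and $y_2$ are.
\item[(iii)] If $f\colon\widetilde U\to U$ is a proper symplectic resolution and $D\subset\widetilde U$ is a prime divisor, then $\codim f(D)\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
The (weakly) resolvable locus is open and stable under automorphisms, which gives (i).

For the non-trivial direction of (ii), let $\widetilde U\to U$ resolve an \'etale neighbourhood of $(y_1,y_2)$. For general $y\in Y_2$, the fibre $U_y$ is an \'etale neighbourhood of $y_1$. By generic smoothness and adjunction, $\widetilde U_y\to U_y$ is a crepant resolution.

Part (iii) is well known for projective $f$. In general, reflexive forms on klt varieties pull back functorially along arbitrary morphisms \cite{Keb}. So on a dense open subset of $D$, the restriction of the symplectic form is pulled back from $f(D)$. This restriction has rank $\dim U-2$.
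\end{proof}

The first obstruction is due to Verbitsky \cite{Ver} when $Y$ is smooth.

\begin{lem}\label{l:refl}
Let a finite group $\Gamma$ act faithfully on an irreducible normal affine variety $Y$, freely in codimension one and with a fixed point $y$. Suppose that $Y/\Gamma$ has symplectic singularities and that the image $\bar y$ of $y$ is weakly resolvable. Then $\Gamma$ is generated by elements whose fixed locus has codimension two.
\end{lem}

\begin{proof}
These elements generate a normal subgroup $\Gamma'$. The map $q\colon Y/\Gamma'\to Y/\Gamma$ is \'etale outside a closed set $Z$ of codimension at least three. Let $f\colon\widetilde U\to U$ be a symplectic resolution of an \'etale neighbourhood of $\bar y$. By Lemma~\ref{l:basic}(iii), $f^{-1}(Z)$ has codimension at least two. Hence the pullback of $q$ to its complement extends to a finite \'etale cover of the smooth variety $\widetilde U$.

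Let $B$ be a small contractible analytic neighbourhood of $\bar y$. A resolution of a klt space induces an isomorphism of fundamental groups \cite{Tak}, so $f^{-1}(B)$ is simply connected. Thus $q$ is a trivial covering over $B_\reg\setminus Z$. On the other hand, $q^{-1}(\bar y)$ is a single point, so $q^{-1}(B)$ is connected. Being normal, it stays connected when a proper analytic subset is removed. Therefore $q$ has degree one.
\end{proof}

The second obstruction is a topological form of the factoriality argument of \cite{KLS}.

\begin{lem}\label{l:h2}
Let $Y$ be a cone with symplectic singularities whose singular locus is non-empty and of codimension at least four. If $H^2(Y_\reg,\Q)=0$, then the vertex is not weakly resolvable.
\end{lem}

\begin{proof}
Suppose that $f\colon\widetilde U\to U$ is a symplectic resolution of an \'etale neighbourhood of the vertex, and let $B$ be a small weighted ball about the vertex. By Lemma~\ref{l:basic}(iii), the preimage of the singular locus has codimension at least two. So
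\[
H^2(f^{-1}(B),\Q)=H^2(B_\reg,\Q)=H^2(Y_\reg,\Q)=0 .
\]
The vertex is singular, so its fibre contains an irreducible complete curve $C$. On an affine chart meeting $C$, choose a function that vanishes at a point of $C$ but not along $C$. The closure of its zero set is a divisor of positive degree on $C$, a contradiction.
\end{proof}

\begin{lem}\label{l:weyl}
Let $W$ be a Weyl group with reflection representation $\mf a$, and let $Y=(\mf a\oplus\mf a)/W$. The vertex of $Y$ is resolvable if and only if all irreducible factors of $W$ have type $A$ or $B$.
\end{lem}

\begin{proof}
We may assume that $W$ is irreducible. By \cite{GK,Gor}, $Y$ has a projective symplectic resolution exactly in types $A$ and $B$. It remains to extend a projective symplectic resolution $f\colon\widetilde U\to U$ of an \'etale neighbourhood of the vertex to all of $Y$.

Since $U$ is $\Q$-factorial, some combination $-\sum n_jD_j$ of exceptional divisors is $f$-ample. Then $\widetilde U$ is the relative $\mathrm{Proj}$ of
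\[
\bigoplus_{n\ge0}\{h\in\mc O_U\mid \mathrm{ord}_{D_j}h\ge nn_j\text{ for all }j\}.
\]
By Lemma~\ref{l:basic}(iii), $D_j$ dominates a component of the singular locus. The transverse singularity there is $A_1$, so this component determines $D_j$. Each component of the singular locus of $Y$ is the image of a linear subspace, hence is unibranch at the vertex. After shrinking $U$, its preimage in $U$ is therefore irreducible. It follows that the algebra above is pulled back from a $\Cs$-equivariant sheaf of algebras on $Y$. Over the image of $U$, this sheaf is finitely generated and its $\mathrm{Proj}$ is a crepant resolution. The $\Cs$-translates of that image cover $Y$.
\end{proof}

\subsection{Hamiltonian reduction}

A $G$-invariant non-degenerate symmetric form on $\g$ makes $H^1(\pi,\g)$ a symplectic $H$-module. Under Poincar\'e duality, its moment map $\mu$ is $u\mapsto\frac12[u,u]$.

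\begin{prop}\label{p:model}
$(\X,[\rho])$ is equivalent to $(\mu^{-1}(0)\git H,0)$.
\end{prop}

\begin{proof}
This is the local structure theorem of Goldman--Millson and Simpson; see \cite{GM} and \cite[\S10]{Sim2}. We recall why cone points and components of $G$ make no difference. Choose a torsion-free normal subgroup $\pi'\subset\pi$ of finite index. It is the fundamental group of a compact Riemann surface on which $\pi/\pi'$ acts holomorphically. Deformations of $\rho$ are governed by the dg Lie algebra of $\pi/\pi'$-invariant forms with values in the semisimple local system $\g$. The quasi-isomorphisms proving formality are built from the operators $D'$ and $D''$ of a harmonic metric \cite{Sim1}. These operators do not depend on the choice of harmonic metric, so they commute with $\pi/\pi'$ and $Z_G(\rho)$. Hence a formal slice to the orbit of $\rho$ is equivariantly isomorphic to the completion of $\mu^{-1}(0)$. Now apply Luna's slice theorem.
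\end{proof}

Until Section~\ref{ss:genusone} we assume $g\ge2$. Computing the Euler characteristic of $H^\bullet(\pi,\g)$ in the representation ring of $H$ gives $H^1(\pi,\g)\cong\mf h^{\oplus2}\oplus V_0\oplus E$, where $\mf h=\Lie H=\s^\pi$ and
\begin{equation}\label{e:euler}
V_0=H^1(\pi,\z)\cong(\z^\pi)^{\oplus 2}\oplus\z^{\oplus(2g-2)}\oplus\bigoplus_l\z/\z^{c_l},
\qquad
E=\s^{\oplus(2g-2)}\oplus\bigoplus_l\s/\s^{c_l}.
\end{equation}
These modules are orthogonal, while $H^1(\pi,\g)$ is also symplectic. So every self-dual irreducible module occurs in $V_0\oplus E$ with even multiplicity. We may therefore write $V_0\oplus E\cong F\oplus F^*$ for an $H$-module $F$ containing $\s$. For a reductive subgroup $K\subset H$ with Lie algebra $\mf k$, put
\[
R(K)=\mf k\oplus F,\qquad N(K)=\mu_K^{-1}(0)\subset T^*R(K),\qquad Y(K)=N(K)\git K .
\]
By Schur's lemma, a symplectic module is determined up to isomorphism by its underlying module. So $(\X,[\rho])$ is equivalent to $(Y(H),0)$. The decomposition into blocks gives
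\begin{equation}\label{e:prod}
Y(H^\circ)=V_0\times Y_1\times\dots\times Y_t,
\end{equation}
where $Y(H_i)$ is the product of $Y_i$ and a vector space.

This family of cones is closed under taking slices. If $v\in N(K)$ has closed orbit and stabilizer $K'$, its symplectic slice representation is obtained from $T^*R(K)$ by removing $\mf k/\mf k'$ and its dual. The result is $T^*R(K')$. By the symplectic slice theorem \cite[\S2.1]{HSS},
\begin{equation}\label{e:slice}
(Y(K),[v])\ \text{is equivalent to}\ (Y(K'),0),
\end{equation}
compatibly with the stratifications by stabilizer type. In particular, the stratum of type $K'$ has the same dimension as $(T^*R(K'))^{K'}$.

\subsection{Symplectic singularities}

All our codimension estimates come from the next inequality. For $x\in\mf h$, a superscript $x$ denotes the kernel of $x$.

\begin{lem}\label{l:ineq}
Let $S$ be a reductive subgroup of $H$, or an element of $\mf h$, with $\s^S\ne\s$. Let $\mf a\subset\mf h$ be a toral subalgebra that centralizes $\s^S$. Then
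\[
\codim E^S-2\dim\mf a\ge4,
\]
unless $\mf a$ is a Cartan subalgebra of an exceptional block and $\s^S=\s^{\mf a}$. In that case the left side is at least two.
\end{lem}

\begin{proof}
Put $c=\codim\s^S$ and $a=\dim\mf a$. We have $c\ge2$. Indeed, adjoint orbits have even dimension, and for a reductive group $S$ a one-dimensional $S$-stable complement to $\s^S$ would be an abelian ideal. The non-zero weights of $\mf a$ on $\s$ span $\mf a^*$ and come in opposite pairs, so $c\ge\codim\s^{\mf a}\ge2a$. By \eqref{e:euler}, the left side is at least $2(c-a)$. This is at least four unless $(a,c)=(1,2)$, when it equals two.

Suppose $(a,c)=(1,2)$. Then $\s^S=\s^{\mf a}$, and $\mf a$ lies in an ideal isomorphic to $\mf{sl}_2$. This ideal is a block, because $\pi$ fixes $\mf a$. If the inequality fails, the even number $\codim E^{\mf a}\le\codim E^S$ equals four. Then $g=2$, and every $c_l$ acts trivially on $[\mf a,\s]$, which generates the block.
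\end{proof}

The next proof shows that $R(K)$ is $2$-modular, in the terminology of \cite[\S2.2]{HSS}.

\begin{lem}\label{l:shell}
Let $\g_i$ be non-exceptional and let $K\subset H_i$ be connected and reductive. Then $\C[N(K)]$ is a unique factorization domain. Moreover, $N(K)$ has a smooth open subset $N'$, with complement of codimension at least two, such that $H^2(N',\Q)=0$.
\end{lem}

\begin{proof}
Write $R=R(K)$ and fix a Cartan subalgebra $\mf t\subset\mf k$. Given $0\ne x\in\mf k$, conjugate its semisimple part $x_s$ into $\mf t$. Let $\mf a\subset\mf t$ be the common kernel of the weights of $\s$ that vanish on $x_s$. Then $x_s\in\mf a$, and $\mf a$ centralizes $\s^{x_s}\supset\s^x$. Only finitely many subspaces $\mf a$ arise. Each fibre of $\mf k\to\mf k\git K$ is a finite union of orbits, so the elements $x$ with given $\mf a$ and given orbit dimension $e$ form a set of dimension at most $\dim\mf a+e$. For these elements, Lemma~\ref{l:ineq} gives
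\[
\codim R^x=e+\tfrac12\codim E^x\ge e+\dim\mf a+2 .
\]
Hence $\{(x,r)\mid x\ne0,\ xr=0\}$ has dimension at most $\dim R-2$. If $R_j\subset R$ is the locus where the stabilizer has dimension $j$, it follows that $\codim R_j\ge j+2$ for $j\ge1$.

The fibres of $N(K)\to R$ over $R_j$ are vector spaces of dimension $\dim R-\dim K+j$. So the part $N'$ over $R_0$ is a vector bundle, and its complement has dimension at most $2\dim R-\dim K-2$. Thus the scheme $\mu_K^{-1}(0)$ is an irreducible complete intersection that is smooth in codimension one, hence normal. Finally, $\Cl N(K)=\Cl N'=\Cl R_0=0$, and $H^2(N',\Q)=H^2(R_0,\Q)=0$.
\end{proof}

If $\g_i$ is exceptional, then $H_i$ is $1$, $\Cs$ or $PGL_2$, and each of these is of quiver type. Accordingly, $Y_i$ is $\C^6$, or $\C^4\times\C^2/\Z_2$, or the closure of the six-dimensional nilpotent orbit in $\mf{sp}_4$. These varieties are normal and have projective symplectic resolutions \cite{LS}.

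\begin{prop}\label{p:strata}
Let $K$ be either $H$, or a reductive subgroup of $H_i$ for a non-exceptional block.
\begin{enumerate}
\item[(i)] $Y(K)$ is irreducible, and the stratum with trivial stabilizer is dense.
\item[(ii)] A stratum with stabilizer $K'\ne1$ has codimension at least two. Its codimension is at least four unless $K'\subset W$, or $K'\subset H_j$ for an exceptional block $\g_j$.
\item[(iii)] $Y(K)$ has symplectic singularities, and its vertex is singular if $K\ne1$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{l:shell} and \eqref{e:prod}, $Y(K^\circ)$ is irreducible and normal. So is its finite quotient $Y(K)$. Let $K'$ be the stabilizer for the dense stratum. By \eqref{e:slice}, $Y(K')$ is a single stratum. Since $\s\subset R(K')\subset N(K')$, we get $\s\git K'=\s^{K'}$. The Killing form is a non-degenerate invariant form on the orthogonal complement of $\s^{K'}$, so this complement is zero. Thus $K'\subset W$ is finite. It then acts trivially on $V_0$, hence on $\z$. This proves (i).

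The stratum of type $K'$ therefore has codimension
\[
\codim V_0^{K'}+\codim E^{K'}-2\dim(\mf k')^{K'} .
\]
If $1\ne K'\subset W$, this is $\codim V_0^{K'}\ge2$. Otherwise, apply Lemma~\ref{l:ineq} with $\mf a=(\mf k')^{K'}$. The codimension is at least two. If it is less than four, then $\mf a$ is a Cartan subalgebra of an exceptional block, and $K'$ acts trivially on $\z\oplus\s^{\mf a}$. In that case $K'$ is the torus with Lie algebra $\mf a$. This proves (ii).

The dense stratum is smooth and symplectic. If $K\subset H_i$, its complement has codimension at least four, so $Y(K)$ has symplectic singularities by Flenner's extension theorem \cite{Fle}. The case $K=H$ follows from \eqref{e:prod}, since the property passes to products and to finite symplectic quotients \cite[Proposition~2.4]{Bea}.

If $K\ne1$, then $Y(K)=(T^*R(K))^K\times Y'$, where $\dim Y'\ge2$ and $\C[Y']$ has no elements of degree one. The Poisson bracket has degree $-2$, so it vanishes at the vertex of $Y'$. That point is therefore singular.
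\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:symp} for $g\ge2$]
By Propositions~\ref{p:model} and~\ref{p:strata}, $\X$ is normal with rational Gorenstein singularities, and its smooth locus is the set where $H=1$. There the tangent space is $H^1(\pi,\g)$, and Goldman's form is symplectic. A rational Gorenstein variety with a symplectic form on its smooth locus has symplectic singularities \cite[Theorem~6]{Nam}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:local}}

Fix a non-exceptional block $\g_i$. Call a reductive subgroup $K\subset H_i$ \emph{good} if the vertex of $Y(K)$ is weakly resolvable.

\begin{lem}\label{l:good}
Let $K$ be good.
\begin{enumerate}
\item[(i)] The stabilizer of any point of $\mf k\oplus\g_i$ with closed $K$-orbit is good.
\item[(ii)] $K$ is connected.
\item[(iii)] If $K$ is semisimple, then $K=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\mf k\oplus\g_i\subset N(K)$, part (i) follows from Lemma~\ref{l:basic}(i) and \eqref{e:slice}. By Proposition~\ref{p:strata}, $K/K^\circ$ acts on $Y(K^\circ)$ freely outside a set of codimension at least four. So (ii) follows from Lemma~\ref{l:refl}.

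For (iii), let $Y^\circ\subset Y(K)$ be the dense stratum, and let $N^\circ\subset N(K)$ be its preimage. This is a principal $K$-bundle over $Y^\circ$. Suppose that the complement of $N^\circ$ contains a prime divisor. The divisor is $K$-stable, and by Lemma~\ref{l:shell} it is cut out by a single function. That function is invariant, because $K$ has no characters and $N(K)$ has only constant units. Its zero set in $Y(K)$ is a divisor disjoint from $Y^\circ$, which is impossible.

So the complement of $N^\circ$ has codimension at least two, and $H^2(N^\circ,\Q)=H^2(N',\Q)=0$. Since $K$ is connected and $H^1(K,\Q)=0$, the Leray spectral sequence embeds $H^2(Y^\circ,\Q)$ in $H^2(N^\circ,\Q)$. Thus $H^2(Y(K)_\reg,\Q)=H^2(Y^\circ,\Q)=0$. Lemma~\ref{l:h2} and Proposition~\ref{p:strata} now give $K=1$.
\end{proof}

\begin{prop}\label{p:block}
If $H_i$ is good, then it is of quiver type with $\gcd(m_1,\dots,m_p)=1$. Conversely, in that case $Y_i$ has a projective symplectic resolution.
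\end{prop}

\begin{proof}
Assume that $H_i$ is good. Let $T$ be a maximal torus of $H_i$, and let $\Phi$ be the set of its non-zero weights on $\g_i$.

\emph{Step 1: every subset $B\subset\Phi$ spans a saturated sublattice of $X^*(T)$.} (This is the unimodularity condition familiar from hypertoric varieties \cite{BD}.) The torus $T$ is the stabilizer of a generic element of $\Lie T\subset\Lie H_i$, so it is good. Choose a non-zero vector in $\g_i$ of each weight in $B\cup-B$. The sum of these vectors has closed $T$-orbit and stabilizer $\bigcap_{\beta\in B}\ker\beta$. This group is good, hence connected, which proves the claim.

\emph{Step 2: $\Phi$ is a root system of type $A_r$, with root lattice $X^*(T)$.} Let $\mf d\subset\g_i$ be a simple ideal, with stabilizer $\pi_i$. Since $\pi$ permutes the simple ideals of $\g_i$ transitively, they are isomorphic $H_i$-modules. Also, $H_i$ is the connected centralizer of $\pi_i$ in the adjoint group of $\mf d$.

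A generic cocharacter of $T$ defines a parabolic subgroup of this adjoint group, whose Levi factor $L$ is the centralizer of $T$. Both subgroups are stable under $\pi_i$. The set $J$ of simple roots outside $L$ is a basis of $X^*(Z(L))$, and $\pi_i$ permutes it. So $Z(L)^{\pi_i}$ is a torus of $H_i$ containing $T$, and hence equals $T$. The orbits of $\pi_i$ on $J$ thus give a basis of $X^*(T)$ contained in $\Phi$.

By Step 1, every element of $\Phi$ has coordinates $0$ or $\pm1$ in this basis. Applying this to the highest root of $\mf d$, we see that each orbit is a single simple root, with coefficient one in the highest root. Recall that the sum of the simple roots over a connected subdiagram is a root. If $\mf d$ has type $A$, or if $|J|\le2$, it follows that $\Phi$ consists of the sums of consecutive elements of $J$ and their negatives, as required. In the only other case, $\mf d$ has type $D$ and $J$ consists of the three end nodes. The paths joining two ends then give the weights $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. These span a sublattice of index two, contradicting Step 1.

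\emph{Step 3: $H_i$ is of quiver type.} The roots of $H_i$ lie in $\Phi$. Its Weyl group preserves $\Phi$, so its reflections are the orthogonal ones. Thus $H_i$ has the root datum of a Levi subgroup of $PGL_N$, where $N=r+1$.

By considering highest weights, we also see which irreducible modules of $(\prod_j GL_{m_j})/\Cs$ have all their weights in $\Phi\cup\{0\}$. They are
\begin{equation}\label{e:irreps}
\C,\qquad\mf{sl}_{m_j},\qquad\Hom(\C^{m_j},\C^{m_{j'}})\quad(j\ne j').
\end{equation}
Each module of the last kind occurs in $\g_i$, because its weights do.

\emph{Step 4: $m=\gcd(m_1,\dots,m_p)$ equals one.} The subgroup $K=(GL_m)^{N/m}/\Cs$ is the centralizer of a semisimple element of $\Lie H_i$, so it is good. Applying \eqref{e:irreps} to $K$, we find in $\g_i$ one copy of $\Hom(\C^m,\C^m)$ for each ordered pair of distinct factors. Take the vector whose component in each copy is the identity. As a quiver representation, it is the sum of $m$ copies of a simple one. So its orbit is closed and its stabilizer is $PGL_m$. By Lemma~\ref{l:good}, $m=1$.

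For the converse, \eqref{e:irreps} shows that $R(H_i)$ is, up to trivial summands, the space of representations of a quiver with dimension vector $(m_j)$. This vector is indivisible. So for a generic character $\theta$, all semistable points are stable and $H_i$ acts freely on them \cite{King}. Then $N(H_i)\git_\theta H_i$ is smooth and symplectic. It is projective over $Y(H_i)$, and the map is an isomorphism over the dense stratum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local} and Corollary~\ref{c:quiver}]
Suppose that $[\rho]$ is weakly resolvable. The group $H/H^\circ$ acts on $Y(H^\circ)$, and its stabilizers are the images of the stabilizers in $H$ of points with closed orbit. By Proposition~\ref{p:strata}, the action is faithful and free in codimension one, and every element with a fixed locus of codimension two comes from $W$. Lemma~\ref{l:refl} gives $H=WH^\circ$. Since $W$ acts only on $\z$ and $H^\circ$ only on $\s$, this is (L1).

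Assuming (L1), we have $Y(H)=V_0/W\times Y_1\times\dots\times Y_t$, and by Lemma~\ref{l:basic}(ii) we may treat the factors separately. Proposition~\ref{p:block} and the description of the exceptional $Y_i$ account for (L2).

If the vertex of $V_0/W$ is weakly resolvable, Lemma~\ref{l:refl} shows that $W$ is generated by elements with fixed space of codimension two. By \eqref{e:euler}, such an element exists only if $g=2$. It is then a reflection of $\z$, and it acts trivially on $\z^\pi$ and on each $\z/\z^{c_l}$. Since $W$ preserves the cocharacter lattice in $\z$, it is a Weyl group, and $V_0$ is the sum of $\z\oplus\z$ and a trivial module. Lemma~\ref{l:weyl} now accounts for (L3). This proves the theorem.

By \eqref{e:irreps}, each $Y_i$ is a quiver variety up to smooth factors. The same holds for the factors of $V_0/W$, which correspond to $S^n\C^2$ and $S^n(\C^2/\Z_2)$. Finally, Step 2 shows that the rank of $H_i$ is at most the number of coefficients equal to one in the highest root, and is at most two in type $D$. This proves the corollary.
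\end{proof}

\subsection{The genus one case}\label{ss:genusone}

Let $\pi=\Z^2$. For connected groups the following description of the components is known; see \cite{BFM,Shu}.

\begin{prop}\label{p:genusone}
Let $[\rho]\in X$, let $S$ be a maximal torus of $Z_G(\rho)$, and put $P=S\times S$. Then $X\cong P/\Gamma$ for a finite group $\Gamma$ of automorphisms of the variety $P$, whose linear parts act diagonally on $\Lie S\oplus\Lie S$. The image of $p\in P$ is resolvable if and only if $\Gamma_p$ acts on $\Lie S$ as a reflection group with all factors of type $A$ or $B$.
\end{prop}

\begin{proof}
Identify $P$ with $\Hom(\pi,S)$. For $\chi\in P$, the homomorphism $\chi\rho$ is a commuting pair of semisimple elements, so its orbit is closed. The torus $S$ is maximal in $Z_G(\chi\rho)$, since it has the same centralizer there as in $Z_G(\rho)$. As maximal tori are conjugate, the images in $\X$ of the families $P\rho$, for varying $\rho$, are equal or disjoint. For the same reason, two members of $P\rho$ are conjugate in $G$ only if they are conjugate under
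\[
\{h\in N_G(S)\mid h\rho h^{-1}\in P\rho\}.
\]
Comparing eigenvalues in a faithful representation of $G$ shows that this group has finite orbits on $P\rho$. It therefore acts through a finite group $\Gamma$, and $P/\Gamma\to\X$ is injective.

By Proposition~\ref{p:model}, the local model at $[\chi\rho]$ is the quotient by $Z_G(\chi\rho)$ of the commuting variety of its Lie algebra. By Joseph's restriction theorem \cite{Jos}, this is a finite quotient of $\Lie S\oplus\Lie S$. So $\X$ is normal of dimension $\dim P$ along the image of $P/\Gamma$, and the map is an open immersion by Zariski's main theorem. The images partition $\X$ into connected open sets, so they are its components. The last assertion follows from Lemmas~\ref{l:refl} and~\ref{l:weyl}.
\end{proof}

An invariant inner product on $\Lie S$ gives a $\Gamma$-invariant symplectic form on $P$. This completes the proof of Proposition~\ref{p:symp}.

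\section{The global classification}

We assume $g\ge2$ until Section~\ref{ss:proof}. We first construct the presentation \eqref{e:pres} and describe its factors. Then, for each block that is neither indivisible nor exceptional, we produce a point that violates (L1) or (L2). An irreducibility statement ensures that this point lies in the given component.

\subsection{Products of commutators}

We use the point-counting method of Liebeck and Shalev \cite{LSh2}. The estimate below is a weak form of Turaev's twisted Frobenius formula \cite{Tur}.

\begin{lem}\label{l:count}
Let $N$ be a connected semisimple normal subgroup of a linear algebraic group $L$, and let $x_1,y_1,\dots,x_g,y_g\in L$. The product of commutators
\[
\Psi\colon\prod_j(Nx_j\times Ny_j)\longrightarrow N\prod_j[x_j,y_j]
\]
is surjective. If $N$ is simply connected, then $\Psi$ is flat with irreducible fibres.
\end{lem}

\begin{proof}
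Viewed as a map $N^{2g}\to N$, $\Psi$ depends only on the automorphisms of $N$ induced by the $x_j$ and $y_j$. These lift to the universal cover, so we may assume that $N$ is simply connected and $L=N\rtimes\Aut N$. Fix a point $u$ of the target. Each component of $\Psi^{-1}(u)$ has dimension at least $(2g-1)\dim N$. We show that there is exactly one component, and that it has this dimension. Flatness follows, since the source and target are smooth.

Spread out all the data over a finitely generated ring, and specialize to a finite field over which $N$ splits. For its extensions $\mathbb F_q$, put $\mathsf N=N(\mathbb F_q)$ and $\mathsf L=L(\mathbb F_q)$. By the Lang--Weil estimate, it suffices to show that the fibre has $(1+o(1))|\mathsf N|^{2g-1}$ points as $q\to\infty$.

Decompose the regular representation of $\mathsf L$ into $\mathsf N$-isotypic parts $V_\sigma=\sigma\otimes V'_\sigma$. If $d_\sigma=\dim\sigma$, then $\dim V_\sigma=[\mathsf L:\mathsf N]\,d_\sigma^2$. For $x,y\in\mathsf L$, consider the operator
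\[
C(x,y)=|\mathsf N|^{-2}\sum_{\gamma,\delta\in\mathsf N}[\gamma x,\delta y].
\]
If $y$ preserves $V_\sigma$, it acts there as $B_\sigma\otimes B'_\sigma$ with both factors unitary. We extend operators on $V_\sigma$ by zero. Averaging $\gamma x(\delta y)x^{-1}\gamma^{-1}$ over $\gamma$ gives
\[
\sum_{\sigma:\,yV_\sigma=V_\sigma}d_\sigma^{-1}\tr(\sigma(\delta)B_\sigma)\;x(1\otimes B'_\sigma)x^{-1}.
\]
Multiply on the right by $y^{-1}\delta^{-1}$ and average over $\delta$. Schur orthogonality yields
\[
C(x,y)=\sum_{\sigma:\,yV_\sigma=V_\sigma}d_\sigma^{-2}\;x(1\otimes B'_\sigma)x^{-1}y^{-1}(B_\sigma\otimes1).
\]
So $C(x,y)$ maps $V_\sigma$ into $xV_\sigma$ with norm at most $d_\sigma^{-2}$.

The fibre has $|\mathsf N|^{2g}|\mathsf L|^{-1}\tr\bigl(u^{-1}\prod_jC(x_j,y_j)\bigr)$ points. The trivial representation $\sigma$ contributes $|\mathsf N|^{2g-1}$. The others contribute at most $|\mathsf N|^{2g-1}\sum_{\sigma\ne1}d_\sigma^{2-2g}$ in absolute value. For quasisimple groups of a fixed Lie type, $\sum_{\sigma\ne1}d_\sigma^{-2}\to0$ as $q\to\infty$ \cite[Theorem~1.1]{LSh}. Since $\mathsf N$ is a product of such groups for large $q$, the lemma follows.
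\end{proof}

\subsection{Reduction to simple groups}\label{ss:reduction}

Fix $[\rho]\in X$. Let $\mc R$ be the connected component of $\rho$ in $\Hom(\pi,G)$, and let $G'\subset G$ be its stabilizer, so that $X=\mc R\git G'$. Let $Z$ be the connected centre of $G^\circ$, and let $\widetilde G_i$ be the simply connected group with Lie algebra $\g_i$. The map
\[
\widetilde G=Z\times\widetilde G_1\times\dots\times\widetilde G_t\longrightarrow G^\circ
\]
is surjective, with finite central kernel $\Delta$. The group $G$ acts on $\widetilde G$, and so $\pi$ acts on $\widetilde G$ through $\rho$.

The map $u\mapsto u\rho$ identifies the variety of cocycles $Z^1(\pi,G^\circ)$ with an open and closed subset of $\Hom(\pi,G)$. If the values of a cocycle on the generators are lifted to $\widetilde G$, then the relators take values in $\Delta$, and these values are locally constant. Hence $Z^1(\pi,\widetilde G)$ is a $Z^1(\pi,\Delta)$-torsor over an open and closed subset of $Z^1(\pi,G^\circ)$. The connected component
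\[
\mc Z=\mc Z_0\times\mc Z_1\times\dots\times\mc Z_t\subset Z^1(\pi,\widetilde G)
\]
of the trivial cocycle is therefore a finite \'etale Galois cover of $\mc R$. For $h\in G'$, the lifts to $\mc Z$ of conjugation by $h$ are the maps
\begin{equation}\label{e:lift}
u\longmapsto h(u)\,v,\qquad v\in\mc Z\text{ lying over }h\rho h^{-1}.
\end{equation}
They form a group, in which the image of $\widetilde G$ is normal of finite index. Put
\[
P=\mc Z_0/Z,\qquad M_i=\mc Z_i\git\widetilde G_i,\qquad M=M_1\times\dots\times M_t,
\]
and let $\Gamma$ be the finite group of automorphisms of $P\times M$ induced by the maps \eqref{e:lift}. This gives \eqref{e:pres}. Here $P$ is a torus with Lie algebra $H^1(\pi,\z)$. The group $\Gamma$ acts diagonally and permutes the factors $M_i$. The linear part of \eqref{e:lift} on $P$ is the action of $h$ on $H^1(\pi,\z)$.

Replacing $\rho$ by $u_0\rho$, for $u_0\in\mc Z$, gives the same presentation via $u\mapsto uu_0^{-1}$. So we may always assume that a given point $y\in P\times M$ is the class of the trivial cocycle. An element of $\Gamma_y$ can then be represented by a map \eqref{e:lift} with $v=1$, and so with $h\in Z_G(\rho)$. Thus
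\begin{equation}\label{e:stab}
\Gamma_y\ \text{is the image of $H/H^\circ$, acting by } u\mapsto h(u).
\end{equation}

Next we describe $M_i$. Let $D$ be a simple factor of $\widetilde G_i$, with Lie algebra $\mf d$ and stabilizer $\pi_i$. By Shapiro's lemma, $Z^1(\pi,\widetilde G_i)\cong\widetilde G_i\times^DZ^1(\pi_i,D)$. Fix a pinning of $D$, with maximal torus $T_D$. Let $\Theta$ be the image of $\pi_i$ in the group of outer automorphisms, realized as pinned automorphisms. Lift the images in $\Aut D$ of standard generators of $\pi_i$ to elements $\dot a_j,\dot b_j,\dot c_l\in D\rtimes\Theta$. Then $z=\prod[\dot a_j,\dot b_j]\prod\dot c_l$ lies in the centre of $D$. Let $\mc C_l$ be the $D$-conjugacy class of $\dot c_l$, and put
\[
\mc T=\Bigl\{(A_j,B_j,C_l)\ \Big|\ A_j\in D\dot a_j,\ B_j\in D\dot b_j,\ C_l\in\mc C_l,\ \prod_j[A_j,B_j]\prod_lC_l=z\Bigr\}.
\]
Conjugacy classes of elements of bounded order are rigid. So multiplying the values of a cocycle by the chosen lifts identifies an open and closed subset of $Z^1(\pi_i,D)$ with $\mc T$. By Lemma~\ref{l:count}, $\mc T$ is flat over $\prod_l\mc C_l$ with irreducible fibres. Hence $\mc T$ is irreducible, and
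\begin{equation}\label{e:Mi}
M_i=\mc T\git D .
\end{equation}

\subsection{Non-linear blocks}

The points constructed next are of elliptic endoscopic type. Such points are used to study orbifold singularities in \cite{Shu}, following Frenkel and Witten.

\begin{lem}\label{l:nonlinear}
If \textup{(L1)} and \textup{(L2)} hold at every point of $X$, then every block is linear.
\end{lem}

\begin{proof}
Suppose that $\g_i$ is not linear. We choose a non-central element $s\in T_D^\Theta$ such that $\Theta$ fixes no non-zero vector in the centre of $\mf l=\mf d^s$.
\begin{itemize}
\item If $D$ is not of type $A$, there is a $\Theta$-fixed simple root $\alpha$ whose coefficient $n_\alpha$ in the highest root is at least two. (In types $D$ and $E$, take the branch node.) Put $s=\exp(2\pi\sqrt{-1}\,\varpi_\alpha^\vee/n_\alpha)$. The roots of $\mf l$ include the other simple roots and the highest root, so $\mf l$ is semisimple.
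\item Otherwise $D=SL_n$ with $n\ge3$, and $|\Theta|=2$. Put $s=\mathrm{diag}(-1,1,\dots,1,-1)$. The centre of $\mf l$ is a line, on which $\Theta$ acts by the sign character.
\end{itemize}
Let $L$ be the connected subgroup with Lie algebra $\mf l$. It contains $T_D$ and is $\Theta$-stable.

We claim that $\mc T$ contains a tuple with entries in $L\rtimes\Theta$. A semisimple automorphism preserves a Borel subgroup and a maximal torus in it, so each $\mc C_l$ meets $T_D\rtimes\Theta$. Choose all entries in $T_D\rtimes\Theta$. We first arrange that the relation holds modulo $[L,L]$. In the first case this is automatic. In the second case, $(L\rtimes\Theta)/[L,L]\cong O_2$, and some entry maps to a reflection. If that entry is $A_j$ or $B_j$, then varying the pair makes $[A_j,B_j]$ take any value in $SO_2$. If it is $C_l$, then its $T_D$-conjugates cover all reflections. So the relation can be solved modulo $[L,L]$. By Lemma~\ref{l:count}, we can then solve it exactly, by multiplying the $A_j$ and $B_j$ by elements of $[L,L]$.

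Among these solutions, take one with closed $L$-orbit. Its entries generate a group with reductive closure, so its $D$-orbit is closed too \cite{Ric}. By \eqref{e:Mi}, it is the $i$-th coordinate of a point of $P\times M$. At the corresponding point of $X$, the element $s$ defines an element of $H$ that acts only on $\g_i$. By (L1), this element lies in $H_i$, and hence in a maximal torus $T$ of $H_i$.

By (L2), $T$ is the diagonal torus of some $PGL_N$, and its non-zero weights on $\mf d$ are the roots of $PGL_N$. Choose $x\in\Lie T$ whose diagonal entries coincide exactly when those of $s$ do. Then $\mf d^x=\mf d^s=\mf l$. So $x$ gives a non-zero $\pi_i$-invariant vector in the centre of $\mf l$. But $\pi_i$ acts on that centre through $\Theta$, a contradiction.
\end{proof}

\subsection{Linear blocks}\label{ss:linear}

For a linear block, \eqref{e:Mi} reads $M_i=\M(\mathbf d)$. A tuple with closed orbit is a sum $\bigoplus_jV_j^{\oplus m_j}$ with the $V_j$ irreducible and distinct. At such a point, $H_i$ is of quiver type with dimension vector $(m_j)$.

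The datum is divisible if and only if some such tuple has the form $V^{\oplus m}$ with $m\ge2$. One direction follows by taking determinants. For the other, choose $C'_l\in\mc C'_l$, write $\zeta(\prod C'_l)^{-1}\in SL_{n/m}$ as a commutator, and semisimplify. Hence, if (L2) holds everywhere on $X$, a linear block is indivisible or exceptional. For a divisible exceptional block, the $C_l$ are scalars with product $\zeta$, so $M_i=\Y(SL_2,2)$.

We also recall how $\M(\mathbf d)$ is resolved when $\mathbf d$ is indivisible, following \cite{ST}. Let $n_{l,\lambda}$ be the multiplicity of the eigenvalue $\lambda$ in $\mc C_l$. Choose generic integers $\theta_{l,\lambda}$ with $\sum\theta_{l,\lambda}n_{l,\lambda}=0$, and consider the $PGL_n$-equivariant line bundle
\[
\mc L_\theta=\bigotimes_{l,\lambda}\bigl(\det\ker(C_l-\lambda)\bigr)^{\otimes\theta_{l,\lambda}}
\]
on $\mc T$. A strictly semistable tuple has an invariant subspace whose dimension and multiplicities are $u/m$ times those of $\C^n$, with $0<u<m$ coprime. Then $\mc C_l=(\mc C'_l)^{\oplus m}$. Taking determinants on the subspace and on $\C^n$ shows that $\xi=\zeta^{-n/m}\prod\det\mc C'_l$ satisfies $\xi^u=\xi^m=1$. So $\xi=1$, contradicting indivisibility.

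Thus all semistable tuples are stable, and $PGL_n$ acts freely on them. The quotient is a smooth symplectic variety, being a quasi-Hamiltonian reduction \cite{AMM}, and it is projective over $\M(\mathbf d)$. The map is birational, because $\mc T$ is irreducible and contains irreducible tuples. Indeed, $A_1$ and $B_1$ can be prescribed arbitrarily, since every element of $SL_n$ is a commutator. If there are no classes $\mc C_l$, the same argument shows that $\M(\mathbf d)$ is smooth.

\subsection{Proof of Theorem~\ref{t:global} and Corollary~\ref{c:connected}}\label{ss:proof}

The implication (c)$\Rightarrow$(b) follows from Section~\ref{ss:list}, and either of (b) and (e) implies (a).

Assume (a). If $g=1$, then (d) follows from Lemma~\ref{l:refl}. If $g\ge2$, the condition on stabilizers follows from \eqref{e:stab} and the last assertion of Theorem~\ref{t:local}. The condition on blocks follows from Lemma~\ref{l:nonlinear} and Section~\ref{ss:linear}. So (a) implies (d).

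Assume (d). We apply Proposition~\ref{p:tori} of the appendix, whose first hypothesis is part of (d). For $g=1$, its second hypothesis holds by Proposition~\ref{p:genusone}. For $g\ge2$, the formula \eqref{e:euler} for $H^1(\pi,\z)$ is equivariant for $G'$, whose action on $\z$ commutes with $\pi$. It also holds for the real form $\z_\R$ spanned by cocharacters. An element with fixed space of codimension two exists only when $g=2$, and it acts trivially on all summands except the two copies of $\z_\R$. So the second hypothesis holds here too. We obtain
\[
X=(Q\times M)/\Gamma',
\]
where $\Gamma'$ acts freely and $Q$ is a product of a torus and varieties of types (I) and (II). By Section~\ref{ss:linear}, each $M_i$ has type (III) or (IV). This proves (c).

By the same proposition, (e) follows once the action of $\Gamma$ on $M$ lifts to a projective symplectic resolution. If $k=0$, each $M_i$ is smooth or is $\Y(SL_2,2)$. Blowing up the reduced singular locus in each factor is then compatible with $\Gamma$.

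Finally, let $G$ be connected and $g\ge2$, and continue to assume (d). Then $\pi_i=\pi$ and $\widetilde G_i=SL_{n_i}$. The group $\Gamma$ acts by multiplication by homomorphisms $\epsilon\colon\pi\to\Delta$ that lie in $\mc Z$. Let $\Delta_0=\Delta\cap\prod_i\widetilde G_i$, the fundamental group of $[G,G]$.

Suppose that $1\ne f\in\Delta_0$. Multiplying $A_1$ by $f$ preserves each variety $\mc T$, so it defines an element of $\Gamma$ acting trivially on $P$. It acts non-trivially on $M$, because $\tr A_1$ is not identically zero on any $\mc T$. It also has a fixed point. To see this, take $A_1$ to be a lift of a Coxeter element $w$, and take all other entries diagonal. Since $1-w$ is an isogeny of the diagonal torus, the relation can be solved for $B_1$, and there is a diagonal element $s$ with $sA_1s^{-1}=fA_1$. This contradicts (d). So $\Delta_0=1$ and $[G,G]=\prod_iSL_{n_i}$.

The $Z$-component of any $\epsilon$ as above lies in $\Hom(\pi,Z)^\circ$, so it kills each $c_l$. Hence $\epsilon(c_l)\in\Delta_0=1$. Thus $\Gamma$ only rescales the matrices $A_j$ and $B_j$, and its action lifts to the resolutions of types (III) and (IV). This proves (e), and the theorem.

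We have also proved the ``only if'' part of Corollary~\ref{c:connected}. Conversely, if $\Delta_0=1$, then $\Delta$ embeds in $Z$ and $\Gamma$ acts freely on $P$. So (d) reduces to the condition on blocks. \qed

\subsection{Examples}

\begin{example}\label{x:wreath}
Let $(g,k)=(2,0)$ and $G=O_2\wr S_n=(\Cs)^n\rtimes W(B_n)$. Let $\rho$ map $\pi$ onto the centre $\{\pm1\}$ of $W(B_n)$. By \eqref{e:euler}, $P=((\Cs)^2)^n$, and $\Gamma=W(B_n)$ acts in the standard way. So the component of $\rho$ is $S^n\Y(SL_2,1)$, and it is resolved by a Hilbert scheme.
\end{example}

\begin{example}\label{x:fail}
Condition (a) does not imply (e) in general. Let $g\ge2$, $k=1$ and $e_1=2$. Let $\mc H\subset GL_2$ be generated by the scalars, $x=\mathrm{diag}(1,-1)$, and the non-trivial permutation matrix $y$. Put $G=SL_3\rtimes\mc H$, where the scalars and $x$ act trivially and $y$ acts by inverse transpose. Consider the homomorphisms $(\rho_1,\rho_2)$ such that
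\begin{itemize}
\item $\rho_1(c_1)$ is conjugate to $\mathrm{diag}(1,-1,-1)$;
\item $\rho_2(c_1)=1$, $\rho_2(a_1)\in\Cs x$, and $\rho_2$ is scalar on the other generators.
\end{itemize}
They give a component $X=(P\times M)/\Z_2$, where $M=\M(\mathbf d)$ and $\mathbf d$ is indivisible. The generator acts on $P$ by a non-trivial translation and on $M$ by the duality $\iota$. So (a) holds.

Let $p\in M$ be the sum of the trivial representation and an $SL_2$-representation with $c_1\mapsto-I$. It is fixed by $\iota$. Here $H=\Cs$, with weights $\pm1$. So $(M,p)$ is equivalent to the product of a vector space and the minimal nilpotent orbit closure in $\mf{sl}_b$, for some $b\ge3$. Hence $H^2(B_\reg,\Q)=\Q$ for a small ball $B$ about $p$. This group is spanned by the class of $\mc L_\theta$, which is relatively ample on a small resolution. Since $\iota^*\mc L_\theta\cong\mc L_\theta^{-1}$, the involution $\iota$ acts on it by $-1$.

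Every divisor on $X$ pulls back to an $\iota$-invariant class in $\Cl(P\times M)=\Cl(M)$, whose image in $H^2(B_\reg,\Q)$ must vanish. The singular locus of $X$ has codimension at least four. So, on a symplectic resolution of $X$, every divisor would have degree zero on the curves over the image of $P\times\{p\}$ that are contracted. This is impossible, as in the proof of Lemma~\ref{l:h2}.
\end{example}

\appendix

\section{Finite group actions on tori}

The result below is an analogue, for algebraic tori and real reflection groups, of the classification of smooth quotients of abelian varieties by Auffarth and Lucchini Arteche \cite{ALA}. We give a direct proof, using the root lattice method for crystallographic reflection groups \cite{Pop}. Symplectic quotients of tori are also studied in \cite[\S4.6]{KS}.

Let a finite group $\Gamma$ act on a torus $P$, by automorphisms of the variety, and on an affine variety $M$. Assume that the action on $P\times M$ is faithful. Call an element a \emph{rotation} if it acts trivially on $M$ and its fixed locus in $P$ has codimension two. In this appendix, $W$ denotes the group generated by the linear parts of the rotations.

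\begin{prop}\label{p:tori}
Suppose that:
\begin{enumerate}
\item[(i)] the stabilizer of each point of $P\times M$ is generated by rotations;
\item[(ii)] the $W$-module $X_*(P)\otimes\R$ is the sum of a trivial module and $U\oplus U$, for some real module $U$.
\end{enumerate}
Then $(P\times M)/\Gamma=(Q\times M)/\Gamma'$, where $Q$ is a product of a torus and varieties of types \textup{(I)} and \textup{(II)}, and $\Gamma'$ is a finite group acting freely and diagonally. Moreover, $\Gamma'$ acts on $M$ through the image of $\Gamma$, and its action on $Q$ lifts to a projective symplectic resolution.
\end{prop}

\begin{proof}
\emph{Step 1: decomposition.} We may assume $U^W=0$. The linear part of a rotation is a reflection of $U$, and $W$ preserves a lattice, so $W$ is a Weyl group. Let $U_j$ and $W_j$ be the irreducible factors. Write $P=\mf p/\Lambda$, where $\mf p=\Lie P=\mf p^W\oplus\bigoplus_jU_j\otimes\C^2$.

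Let $\widetilde\Gamma$ be the group of all lifts of elements of $\Gamma$ to $\mf p\times M$. Let $\widetilde\Gamma_r$ be the normal subgroup generated by those lifts of rotations that have a fixed point. It acts trivially on $M$, and by (i) it contains every stabilizer. A generator with linear part $s_\alpha$ has translation part in $\alpha\otimes\C^2$. So $\widetilde\Gamma_r$ is a product of groups acting on the separate summands $U_j\otimes\C^2$.

The linear parts of the generators form a conjugation-invariant set of reflections that generates $W$. For each conjugacy class of reflections, there is a character $W\to\{\pm1\}$ that is non-trivial on that class and on no other reflection. So every reflection occurs. Choose generators lifting the simple reflections. They have a common fixed point, because the simple coroots are independent. Taking this point as the origin gives
\[
\widetilde\Gamma_r=\prod_j\Lambda_j\rtimes W_j .
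\]
Here $\Lambda_j$ is contained in $|\Gamma|^{-1}\Lambda$, and it contains $(1-s)\Lambda$ for every reflection $s\in W_j$. So it is a full lattice in $U_j\otimes\R^2$.

The group $\Lambda'=\Lambda^W\oplus\bigoplus_j\Lambda_j$ is normal of finite index in $\widetilde\Gamma$, and $\mf p/\Lambda'$ is a product of tori $P_0\times\prod_jP_j$. Put
\[
Q=P_0\times\prod_jP_j/W_j,\qquad\Gamma'=\widetilde\Gamma/(\Lambda^W\times\widetilde\Gamma_r).
\]
Then $\Gamma'$ acts freely on $Q\times M$, with quotient $(P\times M)/\Gamma$.

\emph{Step 2: the lattices.} Fix $j$. For a root $\alpha$, define $\Lambda_\alpha\subset\R^2$ by $\alpha\otimes\Lambda_\alpha=\Lambda_j\cap(\alpha\otimes\R^2)$. Since $(1-s_\alpha)\Lambda_j\subset\alpha\otimes\Lambda_\alpha$, the sum of these groups over the simple roots is $W_j$-stable. It therefore contains the translation parts of all the generators, and so
\[
\Lambda_j=\bigoplus_{\alpha\text{ simple}}\alpha\otimes\Lambda_\alpha .
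\]
The lattice $\Lambda_\alpha$ depends only on the orbit of $\alpha$. There are at most two orbits, and the corresponding lattices are commensurable. Choosing a basis of $\R^2$ adapted to both gives $\Lambda_j=L_1\oplus L_2$, where $L_1$ and $L_2$ are root lattices of root systems with Weyl group $W_j$.

The stabilizer in $W_j$ of each point of $P_j$ is generated by reflections. This property passes to subdiagrams. Indeed, for a set $J$ of simple roots, adding a very general $W_J$-fixed vector to a point of $\mathrm{span}(J)\otimes\C^2$ cuts its stabilizer down to the stabilizer in $W_J$.

We now exclude four subdiagrams. In each case $-1\in W_J$, and we give $(\lambda,\mu)\in L_1\oplus L_2$ such that the point $(\lambda/2,\mu/2)$ of the torus is fixed by no reflection. Since $-1$ fixes this point, its stabilizer is not generated by reflections. Write $D_n\subset\Z^n$ for the lattice of vectors with even coordinate sum.
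\begin{itemize}
\item \emph{Type $G_2$.} The group $W_J/\{\pm1\}\cong S_3$ permutes the three non-zero classes in each $L_i/2L_i$ faithfully. Choose non-zero classes $\lambda$ and $\mu$ with different stabilizers.
\item \emph{Type $D_4$.} Take $\lambda=e_1-e_2$ and $\mu=e_2-e_3$. The reflections fixing $\lambda/2$ have roots $e_1\pm e_2$ and $e_3\pm e_4$. Those fixing $\mu/2$ have roots $e_2\pm e_3$ and $e_1\pm e_4$.
\item \emph{Type $B_2$, with $L_1=\Z^2$ and $L_2=D_2$.} Take $\lambda=e_1$ and $\mu=e_1+e_2$. The only reflections fixing $\lambda/2$ are the two sign changes, and neither fixes $\mu/2$.
\item \emph{Type $C_3$, with $L_1=L_2=D_3$.} Take $\lambda=e_1-e_2$ and $\mu=e_2-e_3$. The reflections fixing $\lambda/2$ have roots $e_1\pm e_2$ and $2e_3$. Those fixing $\mu/2$ have roots $e_2\pm e_3$ and $2e_1$.
\end{itemize}
The first two cases exclude types $G$, $D$ and $E$. The third shows that $L_1$ and $L_2$ come from the same root system, up to scaling. The fourth then excludes $F_4$, and $C_n$ for $n\ge3$. So $P_j=L\otimes(\Cs)^2$, where $L$ is the root lattice of type $A_{n-1}$, or the root lattice $\Z^n$ of type $B_n$. Accordingly, $P_j/W_j$ is $\Y(SL_n,1)$ or $S^n\Y(SL_2,1)$.

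\emph{Step 3: lifting the action.} Each element of $\widetilde\Gamma$ acts on $P_0\times\prod_jP_j$ by an automorphism of $P_0$ and by isomorphisms between the factors $P_j$. So it suffices to lift any automorphism $\phi$ of $P_j$ that normalizes $W_j$ to the resolution of Section~\ref{ss:list}.

In type $A$, the projective symplectic resolution is unique, so $\phi$ lifts. For $n=2$, uniqueness holds because the variety is a surface. For $n\ge3$, it is $\Q$-factorial and has a single crepant exceptional divisor, whose negative must be relatively ample.

In type $B_n$ with $n\ge2$, the fixed locus of a sign change has four components, while that of any other reflection is connected. So $\phi$ permutes the sign changes. After composing with a permutation, we have $\phi=\phi_1\times\dots\times\phi_n$, where each $\phi_i$ is an automorphism of $(\Cs)^2$ commuting with inversion. Conjugating the transposition $(i\,i')$ by $\phi$ shows that $\phi_i\phi_{i'}^{-1}$ is the identity or inversion. So $\phi$ acts on $S^n\Y(SL_2,1)$ as the symmetric power of one automorphism of the surface. This lifts to the minimal resolution, and then to its Hilbert scheme.
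\end{proof}

\begin{remark}\label{r:genusone}
Let $G$ be connected, with maximal torus $T$, and let $(g,k)=(1,0)$. The component of the trivial representation is $(T\times T)/W$. Put $L=X_*(T\cap[G,G])$. An element of $\widetilde\Gamma$ with a fixed point lies in $(L\oplus L)\rtimes W$. Conversely, the product of a Coxeter element with any translation in $L\oplus L$ has a fixed point. By Step 2, condition (d) therefore holds exactly when $L$ is a direct sum of root lattices of types $A$ and $B$. This means that $[G,G]$ is a product of groups $SL_n$, $Sp_{2n}$ and $SO_{2n+1}$. Since $SO_3=PGL_2$, in type $A$ this is the criterion of \cite{BS}.
\end{remark}

\end{document}
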